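\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{defalph}[theoalph]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}

\begin{document}
\title{Elementary proofs for Birkhoff attractors of dissipative billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bernardi, Florio and Leguil described the Birkhoff attractor of a dissipative convex billiard in three situations. In an ellipse, it is the closure of the unstable manifold of the major axis. For a pinched table and strong dissipation, it is a smooth normally contracted graph. For mild dissipation, it has distinct upper and lower rotation numbers whenever the zero section lies in an instability region. We give short, self-contained proofs of the three theorems. They use neither the theory of normal hyperbolicity nor the theorems of Birkhoff and Le Calvez on twist maps. The third one is reduced to a lemma on upper envelopes of compact sets.
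\end{abstract}

\section{Introduction}

This paper deals with convex billiards in which every collision turns the outgoing velocity towards the normal. The resulting map of the annulus contracts area. It therefore has a distinguished invariant continuum, the Birkhoff attractor \cite{Bir}, whose shape depends on the table and on the amount of dissipation.

Reflection laws of this kind were studied by Markarian, Pujals and Sambarino \cite{MPS} from the point of view of dominated splittings. Their Birkhoff attractors were investigated by Bernardi, Florio and Leguil \cite{BFL}, whose methods were later carried over to symplectic billiards by Baracco, Bernardi, Florio and Nardi \cite{BBFN}. Our purpose is to give simpler proofs of the three main theorems of \cite{BFL}, which are Theorems B, E and F there.

Let $\Omega\subset\R^2$ be a strictly convex domain of perimeter one with $C^k$ boundary, where $k\geq2$ is an integer. Let $\Upsilon\colon\T=\R/\Z\to\partial\Omega$ be an arclength parametrization. As in \cite{BFL}, the curvature is $\mathcal K:=-\|\Upsilon''\|$, and $\Omega$ is \textit{strongly convex} if $\mathcal K<0$. An inward unit vector $v$ at $\Upsilon(s)$ is recorded by the point $(s,r)$ of $\A:=\T\times[-1,1]$, where $r=-v\cdot\Upsilon'(s)$ is the sine of its angle with the normal. We write $f=f_1\colon\A\to\A$ for the usual billiard map.

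\begin{defalph}
A dissipation is a $C^{k-1}$ function $\lambda\colon\A\to(0,1)$ with $0<\lambda+r\,\partial_r\lambda<1$ on $\mathrm{int}(\A)$. The corresponding dissipative billiard map is
\[
f_\lambda:=\mathcal H_\lambda\circ f,\qquad \mathcal H_\lambda(s,r):=(s,\lambda(s,r)\,r).
\]
\end{defalph}

Every constant in $(0,1)$ is a dissipation. The complement of the \textit{global attractor} $\Lambda^0_\lambda:=\bigcap_{n\geq0}f_\lambda^n(\A)$ has a lower component $U$ and an upper component $V$. The \textit{Birkhoff attractor} is
\[
\Lambda_\lambda:=\overline U\cap\overline V\subset\Lambda_\lambda^0 .
\]
For dissipative twist maps, the theory of this set was developed by Birkhoff \cite{Bir}, Charpentier \cite{Cha}, Casdagli \cite{Cas} and Le Calvez \cite{LC}. A higher-dimensional version is due to Arnaud, Humili\`ere and Viterbo \cite{AHV}.

\begin{notation}
For a $2$-periodic point $z$ of $f_\lambda$, we denote by $\mathcal W^s(z)$ and $\mathcal W^u(z)$ its stable and unstable sets under $f_\lambda^2$. Points of $\mathcal W^u(z)$ have infinite backward orbits, so $\mathcal W^u(z)\subset\Lambda_\lambda^0$.
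\end{notation}

The first result, proved in Section \ref{sec ellipse}, concerns elliptic tables.

\begin{theoalph}[{\cite[Theorem B]{BFL}}]\label{thm ellipse}
Let $\partial\Omega$ be an ellipse which is not a circle, and let $\lambda$ be any dissipation. The $2$-periodic orbit $\{H_0,H_1\}$ along the major axis is a saddle, the $2$-periodic orbit $\{E_0,E_1\}$ along the minor axis is a sink, and
\[
\Lambda_\lambda=\Lambda^0_\lambda=\mathcal W^u(H_0)\cup\mathcal W^u(H_1)\cup\{E_0,E_1\}=\overline{\mathcal W^u(H_0)\cup\mathcal W^u(H_1)} .
\]
For $i=0,1$, one branch of $\mathcal W^u(H_i)\setminus\{H_i\}$ lies in $\mathcal W^s(E_0)$ and the other lies in $\mathcal W^s(E_1)$.
\end{theoalph}

We keep the Lyapunov function and the eigenvalue computation of \cite{BFL}. The saving is in the topological part: connectedness alone forces $\Lambda^0_\lambda$ to be a Jordan curve, so no local separation analysis near the saddle is needed.

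Section \ref{sec strong} treats strong dissipation, for the following class of tables.

\begin{defalph}
Let $\tau(s)$ be the length of the chord normal to $\partial\Omega$ at $\Upsilon(s)$. The class $\mathcal D^k$ consists of the strongly convex $C^k$ domains such that $\tau(s)\mathcal K(s)<-1$ for all $s\in\T$.
\end{defalph}

\begin{theoalph}[{\cite[Theorem E]{BFL}}]\label{thm strong}
There is an open and dense set $\mathscr U$ of strongly convex $C^k$ domains with the following property. For every $\Omega\in\mathcal D^k$ there is $\lambda(\Omega)\in(0,1)$ such that, for every constant $\lambda\in(0,\lambda(\Omega))$:
\begin{enumerate}
\item $\Lambda_\lambda=\Lambda_\lambda^0$, and this set is the graph of a $C^{k-1}$ function on $\T$;
\item the graph is normally contracted: it carries a dominated splitting $E^s\oplus E^c$, where $E^c$ is its tangent bundle and $E^s$ is uniformly contracted;
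\item its rotation number is $\frac12$, and if $\Omega\in\mathscr U$, then there are finitely many $2$-periodic saddles $H_1,\dots,H_m$ such that
\[
\Lambda_\lambda=\bigcup_{i=1}^m\overline{\mathcal W^u(H_i)\cup\mathcal W^u(f_\lambda(H_i))} .
\]
\end{enumerate}
\end{theoalph}

The proof in \cite{BFL} goes through the cone-field criterion, the stable foliation and its holonomy, a graph transform, the regularity theorem of Hirsch, Pugh and Shub \cite{HPS}, and a perturbation argument from $\lambda=0$. Here a single inequality shows that $\Lambda_\lambda^0$ is a Lipschitz graph. Once the graph is known, its slope and the field $E^s$ are fixed points of explicit contractions. These devices are elementary forms of the classical cone and invariant section arguments of \cite{HPS}. For recent quantitative results on invariant graphs of maps of standard type, see \cite{KMW,ZZ}.

Section \ref{sec mild}, on mild dissipation, contains the main simplification. Let $\Lambda^+_\lambda$ (resp.\ $\Lambda_\lambda^-$) consist of the highest (resp.\ lowest) point of $\Lambda_\lambda$ on each vertical. Let $F$ be the lift of $f$ which fixes $\R\times\{-1\}$ pointwise, let $F_\lambda:=\mathcal H_\lambda\circ F$, and let $\pi_1$ be the first coordinate. The \textit{upper and lower rotation numbers} are
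\begin{equation}\label{def rho}
\rho_\lambda^\pm:=\lim_{n\to+\infty}\frac{\pi_1(z)-\pi_1(F_\lambda^{-n}(z))}{n},\qquad z\text{ a lift of a point of }\Lambda_\lambda^\pm .
\end{equation}
The sign is chosen so that $f$ has rotation numbers $0$ and $1$ on the lower and upper boundary. That the limits exist and do not depend on $z$ is due to Birkhoff, and will be reproved along the way.

An \textit{instability region} of $f$ is, by definition, disjoint from all $f$-invariant essential curves. We use no other property of it.

\begin{theoalph}[{cf.\ \cite[Theorem F]{BFL}}]\label{thm mild}
Let $\Omega$ be strictly convex with $C^2$ boundary. Assume that no $f$-invariant graph of a continuous function $\T\to[-1,1]$ meets $\T\times\{0\}$. This holds in particular if $\T\times\{0\}$ lies in an instability region. Then there is $\lambda_0\in(0,1)$ such that
\[
\rho_\lambda^-<\tfrac12<\rho_\lambda^+
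\]
for every dissipation $\lambda\geq\lambda_0$, constant or not.
\end{theoalph}

\begin{remark}
For non-constant $\lambda$, \cite[Proposition 6.10]{BFL} also requires $D\lambda$ to be small. We do not need this. The hypothesis on invariant graphs, on the other hand, is necessary: see Remark \ref{rem converse}.
\end{remark}

Two proofs are given in \cite{BFL}. The first adapts \cite[Section 8]{LC}. The second, suggested by Le Calvez, takes a Hausdorff limit of the attractors. Both rely on Birkhoff's theorem that invariant essential curves are graphs, on his theorem about orbits crossing an instability region, and on the structure theory of $\Lambda_\lambda^\pm$ in \cite{LC}. Both refer to \cite{LC} for the final convergence of rotation numbers.

Our proof uses none of these results. We show that the region $K$ under $\Lambda_\lambda^+$ is recovered from $f_\lambda(K)$ by filling it downwards. This property survives the limit $\lambda\to1$, and area preservation then forces $K$ to be the region under an invariant graph. The use of a Hausdorff limit comes from Le Calvez's argument, and the area comparison which locates the attractor near the zero section has counterparts in \cite{LC,BFL,BBFN}. The idea of iterating a discontinuous graph and cutting away the folds of its image appears, for conservative twist maps, in the work of Katznelson and Ornstein \cite{KO}.

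Apart from the classical formulas for the billiard map and basic analysis and topology, we use only the unstable manifold theorem for a saddle (in Theorem \ref{thm ellipse}) and Sard's theorem (for the density of $\mathscr U$). We do not revisit the corollaries in \cite{BFL}, such as indecomposability and positive entropy for generic tables, which combine these theorems with \cite{Cha,DOP,PPS}.

\section{General facts about the billiard map and its attractors}\label{sec general}

\subsection{Chord coordinates}

For $s<t<s+1$, let $\ell(s,t):=\|\Upsilon(t)-\Upsilon(s)\|$ and $e:=(\Upsilon(t)-\Upsilon(s))/\ell(s,t)$. Put
\[
p(s,t):=\partial_1\ell=-e\cdot\Upsilon'(s),\qquad q(s,t):=-\partial_2\ell=-e\cdot\Upsilon'(t).
\]
These $C^{k-1}$ functions extend continuously by $-1$ on $\{t=s\}$ and by $1$ on $\{t=s+1\}$. Reversing the chord gives
\begin{equation}\label{reverse}
q(s,t)=-p(t,s+1),
\end{equation}
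and differentiation gives
\begin{equation}\label{derivatives}
\partial_1p=\frac{1-p^2}{\ell}+\mathcal K(s)\sqrt{1-p^2},\qquad
\partial_2p=-\partial_1q=\frac{\sqrt{(1-p^2)(1-q^2)}}{\ell}>0 .
\end{equation}
The billiard map and its dissipative version lift to
\begin{equation}\label{chord}
F(s,p(s,t))=(t,q(s,t)),\qquad F_\lambda(s,p(s,t))=(t,q_\lambda(s,t)),
\end{equation}
where $q_\lambda:=\lambda(t,q)\,q$. The function $p$ increases with $t$. The function $q_\lambda$ decreases with $s$ and has the sign of $q$. By \eqref{derivatives}, $f$ is an area-preserving homeomorphism of $\A$, of class $C^{k-1}$ in the interior. We write $F=(T,R)$, so that $T(s,r)\in[s,s+1]$ increases with $r$.

Let $\check f$ be the billiard map for the opposite parametrization $s\mapsto\Upsilon(-s)$. Its chord functions are $\check p(s,t)=q(-t,-s)$ and $\check q(s,t)=p(-t,-s)$. By \eqref{reverse} and \eqref{chord},
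\begin{equation}\label{symmetries}
(s,r)\mapsto(-s,r)\text{ conjugates }f^{-1}\text{ to }\check f,\qquad
(s,r)\mapsto(-s,-r)\text{ conjugates }f\text{ to }\check f .
\end{equation}

\subsection{The attractors}\label{sub attractors}

The sets $f_\lambda^n(\A)$ are closed essential annuli, each contained in the interior of the previous one. Hence $\Lambda_\lambda^0$ is compact, connected, meets every vertical, and satisfies $f_\lambda(\Lambda_\lambda^0)=\Lambda_\lambda^0$. Since $0<\det Df_\lambda<1$, it has zero area, and so $\overline U\cup\overline V=\A$.

The lower boundary of $f_\lambda^n(\A)$ is the curve $\Gamma_n:=f_\lambda^n(\T\times\{-1\})$. For $n\geq1$, it is the frontier in $\A$ of the lower component $U_n$ of $\A\setminus f_\lambda^n(\A)$. The sets $U_n$ increase to $U$.

If $\Lambda_\lambda^0$ is a Jordan curve, then it is the frontier of both $U$ and $V$ by Jordan's theorem. In that case $\Lambda_\lambda=\Lambda_\lambda^0$.

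\subsection{Orbits of period two}

A \textit{double normal} is a chord with $p=q=0$, that is, a critical point of $\ell$. Any diameter is one. If a double normal has length $\tau$ and endpoints $s_1,s_2$, put $\beta_i:=1+\tau\mathcal K(s_i)$. By \eqref{reverse} and \eqref{derivatives}, the Hessian of $\ell$ there is $\frac1\tau\left(\begin{smallmatrix}\beta_1&1\\1&\beta_2\end{smallmatrix}\right)$. The double normal is called \textit{degenerate} if this matrix is singular, that is, if $\beta_1\beta_2=1$.

\begin{lemma}\label{lem period two}
For any dissipation, the $2$-periodic orbits of $f_\lambda$ are the double normals. Along such an orbit, $1$ is an eigenvalue of $Df_\lambda^2$ only if $\beta_1\beta_2=1$. The orbit is a saddle with positive eigenvalues if $\beta_1\beta_2>1$, and a sink if $0\leq\beta_1\beta_2<1$.
\end{lemma}

\begin{proof}
By \eqref{chord}, orbits correspond to sequences with
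\begin{equation}\label{recurrence}
p(s_n,s_{n+1})=q_\lambda(s_{n-1},s_n).
\end{equation}
For period two we have $s_{n+1}=s_{n-1}+1$, so the left-hand side is $-q(s_{n-1},s_n)$. Since $q_\lambda$ has the sign of $q$, equation \eqref{recurrence} then holds exactly when $q(s_{n-1},s_n)=0$ for all $n$.

Put $\lambda_i:=\lambda(s_i,0)$. By \eqref{reverse} and \eqref{derivatives}, the linearization of \eqref{recurrence} along a double normal is $\xi_{n+1}=-(1+\lambda_n)\beta_n\xi_n-\lambda_n\xi_{n-1}$. Multiplying the two companion matrices, we find that $Df_\lambda^2$ has characteristic polynomial
\[
\chi(x)=(x+\lambda_1)(x+\lambda_2)-(1+\lambda_1)(1+\lambda_2)\beta_1\beta_2\,x .
\]
The product of the roots is $\lambda_1\lambda_2\in(0,1)$, the number $\chi(1)$ has the sign of $1-\beta_1\beta_2$, and $\chi(-1)>0$ if $\beta_1\beta_2\geq0$. The three assertions on eigenvalues follow.
\end{proof}

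The next fact is known from \cite{DOP}. We include a short proof.

\begin{lemma}\label{lem generic}
The set $\mathscr U$ of strongly convex $C^k$ domains without degenerate double normals is $C^k$-open and dense.
\end{lemma}

\begin{proof}
The tangent vectors at the ends of a double normal are opposite, so these ends cannot merge along a $C^2$-convergent sequence of domains. Degenerate double normals therefore accumulate on degenerate double normals, and $\mathscr U$ is open.

For density, let $Q$ range over the positive definite symmetric $2\times2$ matrices. For $s\neq t$ in $\T$, put $v:=\Upsilon(t)-\Upsilon(s)$ and
\[
G(s,t,Q)=(G_1,G_2):=\big(Qv\cdot\Upsilon'(s),\,Qv\cdot\Upsilon'(t)\big).
\]
At a zero of $G$ we have $\Upsilon'(t)=-\Upsilon'(s)$. Varying $Q$ shows that $(1,-1)$ is in the image of $DG$. Moreover $\partial_s(G_1+G_2)=Qv\cdot\Upsilon''(s)\neq0$, because both vectors are non-zero and normal at $\Upsilon(s)$. So $DG$ is onto, and $G^{-1}(0)$ is a $C^1$ manifold of dimension $3$. Apply Sard's theorem to its projection to the $3$-dimensional space of matrices $Q$. For almost every $Q$, we find that $0$ is a regular value of $G(\cdot,\cdot,Q)$. This says that the critical points of $(s,t)\mapsto\|Q^{1/2}v\|^2$ are non-degenerate. Thus, after rescaling, $Q^{1/2}\Omega\in\mathscr U$ for matrices $Q$ arbitrarily close to the identity.
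\end{proof}

\section{The Birkhoff attractor of an elliptic billiard}\label{sec ellipse}

Write the ellipse as $\{Bx\cdot x=1\}$, with $B=\mathrm{diag}(a_1^{-2},a_2^{-2})$ and $a_1>a_2$. The ends of a double normal have parallel tangents, so they are of the form $\pm x$, with $x$ parallel to $Bx$. Hence the two axes are the only double normals.

\begin{proof}[Proof of Theorem \ref{thm ellipse}]
On the major axis $\beta_1=\beta_2=1-2a_1^2/a_2^2<-1$. On the minor axis $\beta_1=\beta_2=1-2a_2^2/a_1^2\in(-1,1)$. Lemma \ref{lem period two} gives the types of the two orbits.

Consider Joachimsthal's integral $J(s,r):=\|B\Upsilon(s)\|\sqrt{1-r^2}$. For a chord from $x$ to $x'$ with direction $e$, the identity $B(x+x')\cdot(x'-x)=0$ gives $-Bx\cdot e=Bx'\cdot e$, which means that $J\circ f=J$. Therefore $J(f_\lambda(z))\geq J(z)$, with equality only if $f_\lambda(z)\in\T\times\{0\}$. Consequently an invariant set on which $J$ is constant lies in the zero section, and so it consists of double normals.

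This applies to the $\alpha$- and $\omega$-limit sets of any $z\in\Lambda_\lambda^0$. Thus, as $n\to\pm\infty$, the sequence $f_\lambda^{2n}(z)$ accumulates only on four fixed points of $f^2_\lambda$. The distance between consecutive terms tends to $0$, so the sequence converges in both directions. If $z$ is not one of the four points, then $J$ is not constant on its orbit. Since $J(H_i)=1/a_1<1/a_2=J(E_j)$, the backward limit is some $H_i$ and the forward limit is some $E_j$. Hence
\[
\Lambda_\lambda^0=\mathcal W^u(H_0)\cup\mathcal W^u(H_1)\cup\{E_0,E_1\}.
\]

Each $\mathcal W^u(H_i)$ is an injectively immersed line whose two branches are $f_\lambda^2$-invariant. A branch is connected and is covered by the disjoint open sets $\mathcal W^s(E_0)$ and $\mathcal W^s(E_1)$, so it lies in one of them. The iterates of a compact fundamental arc converge uniformly to the corresponding sink. Therefore $A_i:=\overline{\mathcal W^u(H_i)}$ is obtained from this line by adding two endpoints, possibly equal, in $\{E_0,E_1\}$. Moreover $A_1=f_\lambda(A_0)$.

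If both endpoints of $A_0$ were $E_j$, then both endpoints of $A_1$ would be $E_{1-j}$, and $\Lambda_\lambda^0=A_0\sqcup A_1$ would be disconnected. So each $A_i$ joins $E_0$ to $E_1$. Hence $\Lambda_\lambda^0=A_0\cup A_1$ is a Jordan curve, and it equals $\Lambda_\lambda$.
\end{proof}

\section{Normally contracted graphs for strong dissipation}\label{sec strong}

Let $\Omega\in\mathcal D^k$ and let $\lambda$ be constant, so that $F_\lambda=(T,\lambda R)$. By \eqref{derivatives}, the pinching condition says that $T_s=-\partial_1p/\partial_2p$ is positive on $\{r=0\}$. Fix $\delta,c\in(0,1)$ and $C>0$ such that
\[
T_s\geq2c\qquad\text{and}\qquad|T_s|,|T_r|,|R_s|,|R_r|\leq C\qquad\text{on }\R\times[-\delta,\delta].
\]
Put $\kappa:=\lambda C/c$ and $\varepsilon:=c/C$. We take $\lambda$ so small that
\[
\lambda\leq\delta,\qquad\lambda+\kappa\leq\varepsilon,\qquad\lambda<c^2 .
\]
In Step 2 the bound on $\lambda$ will be lowered finitely many more times.

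\begin{proof}[Proof of Theorem \ref{thm strong}]
\textit{Step 1: a Lipschitz graph.} The lift of $\Lambda_\lambda^0$ lies in $\R\times[-\lambda,\lambda]$. Take two of its points. Let $a,b\geq0$ be their horizontal and vertical distances, and let $a',b'$ be those of their images. Then $a'\geq2ca-Cb$ and $b'\leq\lambda C(a+b)$, so
\[
b'-\kappa a'\leq C(\lambda+\kappa)\,b-c\kappa a\leq c\,(b-\kappa a).
\]
Let $M\in[0,2]$ be the supremum of $b-\kappa a$ over all pairs. Every pair is the image of a pair, so $M\leq cM$, and $M=0$. As $\Lambda_\lambda^0$ meets every vertical, it is the graph of a $\kappa$-Lipschitz function $\gamma\colon\T\to[-\lambda,\lambda]$. In particular $\Lambda_\lambda=\Lambda_\lambda^0$.

The dynamics on the graph is given by $g(s):=T(s,\gamma(s))$. This Lipschitz map has difference quotients at least $2c-C\kappa\geq c$, so it is an increasing bi-Lipschitz homeomorphism of $\R$.

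\medskip
\textit{Step 2: regularity.} Differentiating $\gamma(g(s))=\lambda R(s,\gamma(s))$ almost everywhere, we get
\[
\gamma'=\lambda\Psi(\gamma'),\qquad\text{where}\quad\Psi(h):=\frac{R_s+R_rh}{T_s+T_rh}\circ g^{-1}.
\]
The four coefficients are evaluated at $(s,\gamma(s))$. Neither they nor $g$ depend on $h$. For $|h|\leq\varepsilon$ the denominator is at least $c$. Since $\det DF=1$, the derivative of the fraction with respect to $h$ lies in $(0,c^{-2}]$. As $\lambda<c^2$, it follows that $\gamma'$ is the only fixed point of $\lambda\Psi$ in the closed $\varepsilon$-ball of $L^\infty(\T)$.

Let $\mathcal B_j$ be the closed $\varepsilon$-ball of $C^j(\T)$ for the norm $\max_{i\leq j}\|h^{(i)}\|_\infty$. We know that $\gamma\in\mathcal B_0$. Suppose that $\gamma\in\mathcal B_j$ for some $j\leq k-2$. Then the four coefficients are bounded in $C^j$ independently of $\lambda$. The derivatives of $g^{-1}$ of orders $1,\dots,j$ are also bounded independently of $\lambda$, because $g'\geq c$. By the Leibniz and chain rules, $\Psi\colon\mathcal B_j\to C^j(\T)$ is bounded and Lipschitz, with constants independent of $\lambda$. For small $\lambda$, the map $\lambda\Psi$ is thus a contraction of $\mathcal B_j$ into itself. Its fixed point equals $\gamma'$ almost everywhere, so $\gamma\in\mathcal B_{j+1}$. By induction $\gamma$ is $C^{k-1}$.

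\medskip
\textit{Step 3: the splitting.} Along the graph, use the frame $e_1=(1,\gamma')$, $e_2=(0,1)$. Since $\det Df_\lambda=\lambda$,
\[
Df_\lambda\,e_1=g'e_1,\qquad Df_\lambda\,e_2=T_r\,e_1+\frac{\lambda}{g'}\,e_2 .
\]
The equation
\[
w=-\frac{T_r}{g'}+\frac{\lambda}{(g')^2}\;w\circ g
\]
has a solution $w\in C^0(\T)$, because its right-hand side is a contraction. It says that $Df_\lambda$ maps the vector field $we_1+e_2$ to $\lambda/g'$ times itself. Let $E^s$ be spanned by this field, and $E^c$ by $e_1$. In the metric making these two fields orthonormal, the rate along $E^s$ is at most $\lambda/c<1$. Its ratio to the rate along $E^c$ is at most $\lambda/c^2<1$. These are the required uniform contraction and domination.

\medskip
\textit{Step 4: the dynamics.} The graph is $\Lambda_\lambda^0$, so it contains every periodic orbit, and in particular that of a diameter. Hence $g^2(s)=s+1$ for some $s$, and the rotation number is $\frac12$.

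Let now $\Omega$ belong to the set $\mathscr U$ of Lemma \ref{lem generic}. At a fixed point of the increasing map $s\mapsto g^2(s)-1$, the derivative is an eigenvalue of $Df_\lambda^2$. It differs from $1$ by Lemma \ref{lem period two}. So there are finitely many fixed points modulo $1$, and every other point converges in the past to a repelling one. By Step 3, the repelling ones are saddles of $f_\lambda^2$. The unstable manifolds of these saddles lie in $\Lambda_\lambda^0$ and cover it up to a finite set. Taking closures ends the proof.
\end{proof}

\section{Distinct rotation numbers for mild dissipation}\label{sec mild}

\subsection{Upper envelopes}

Let $X\subset\A$ be compact and meet every vertical. Its \textit{envelope} and its \textit{filling} are
\[
\mu_X(s):=\max\{r:(s,r)\in X\},\qquad X^\downarrow:=\{(s,r)\in\A:r\leq\mu_X(s)\}.
\]
The envelope is upper semicontinuous, and we view it as a periodic function on $\R$. The filling is compact. The map $X\mapsto X^\downarrow$ does not increase Hausdorff distances: if $r\leq r_1$, then $(s,r)$ is at least as close to $(\bar s,\min(r,\bar r_1))$ as $(s,r_1)$ is to $(\bar s,\bar r_1)$.

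The following lemma computes the envelope of an image. It also applies to $f$, with $\lambda\equiv1$.

\begin{lemma}\label{lem envelope}
Let $\mu=\mu_X$, and define
\[
g(s):=T(s,\mu(s)),\qquad\sigma(t):=\min\{s\in\R:g(s)\geq t\}\in[t-1,t].
\]
\begin{enumerate}
\item[(a)] The map $\sigma$ is non-decreasing and $\sigma(t+1)=\sigma(t)+1$. The envelope of $f_\lambda(X^\downarrow)$ is $\hat\mu(t):=q_\lambda(\sigma(t),t)$, and it is left-continuous.
\item[(b)] If $\mu$ is left-continuous, then $F_\lambda\big(\sigma(t),\mu(\sigma(t))\big)=(t,\hat\mu(t))$ for all $t$. In particular, $\hat\mu$ is also the envelope of $f_\lambda(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $g$ is upper semicontinuous, with $s\leq g(s)\leq s+1$ and $g(s+1)=g(s)+1$. So the minimum exists, and $\sigma$ is non-decreasing and commutes with the unit translation. If $t_n\uparrow t$, then $\sigma(t_n)$ increases to some $s\leq\sigma(t)$. By semicontinuity $g(s)\geq t$, so $s=\sigma(t)$. Thus $\sigma$ and $\hat\mu$ are left-continuous.

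By \eqref{chord}, the points of $f_\lambda(X^\downarrow)$ over $t$ are the points $(t,q_\lambda(s,t))$ with $s\in[t-1,t]$ and $p(s,t)\leq\mu(s)$. The last condition means $t\leq g(s)$. Since $q_\lambda$ decreases with $s$, the highest of these points corresponds to $s=\sigma(t)$.

(b) Now $g$ is left-continuous, and $g<t$ to the left of $\sigma(t)$. Hence $g(\sigma(t))=t$, which is the stated identity. So the highest point of $f_\lambda(X^\downarrow)$ over $t$ belongs to the subset $f_\lambda(X)$.
\end{proof}

\subsection{The region under the Birkhoff attractor}

\begin{proposition}\label{prop fixed}
The set $K_\lambda:=\Lambda_\lambda^\downarrow$ satisfies $f_\lambda(K_\lambda)^\downarrow=K_\lambda$, and it meets $\T\times\{0\}$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sub attractors}. The envelope of $\Gamma_0$ is constant. By Lemma \ref{lem envelope} and induction, every $\Gamma_n$ has a left-continuous envelope, and
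\begin{equation}\label{induction}
f_\lambda(\Gamma_n^\downarrow)^\downarrow=\Gamma_{n+1}^\downarrow .
\end{equation}
On each vertical, the highest point of $\overline{U_n}$ lies on its frontier $\Gamma_n$. Likewise the highest point of $\overline U$ lies in $\Lambda_\lambda$, because it is not on $\T\times\{1\}$ and the points above it belong to $\overline V$. Since $\overline{U_n}\to\overline U$ in the Hausdorff distance, we get
\[
\Gamma_n^\downarrow=\overline{U_n}^{\,\downarrow}\longrightarrow\overline U^{\,\downarrow}=K_\lambda .
\]
Passing to the limit in \eqref{induction} gives the first assertion.

Suppose that the envelope $\mu$ of $K_\lambda$ is negative everywhere. If $(s,r)\in f(K_\lambda)$, then $\mathcal H_\lambda(s,r)\in K_\lambda$. So $\lambda(s,r)\,r\leq\mu(s)<0$, and hence $r<\mu(s)$. Each vertical section of $f(K_\lambda)$ is thus a non-empty compact subset of $[-1,\mu(s))$, and is strictly shorter than the section of $K_\lambda$. This is impossible, since $f$ preserves area.
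\end{proof}

Let $\mu_\lambda$ be the envelope of $K_\lambda$, whose graph is $\Lambda_\lambda^+$. Let $\sigma_\lambda$ be the map given by Lemma \ref{lem envelope} for $X=K_\lambda$. Proposition \ref{prop fixed} says that $\hat\mu_\lambda=\mu_\lambda$. So $\mu_\lambda$ is left-continuous by part (a) of the lemma, and part (b) gives
\begin{equation}\label{backward}
\mu_\lambda(t)=q_\lambda(\sigma_\lambda(t),t),\qquad\mu_\lambda(\sigma_\lambda(t))=p(\sigma_\lambda(t),t).
\end{equation}
In other words, $F_\lambda^{-1}$ maps the lift of $\Lambda_\lambda^+$ into itself, and acts on the first coordinate as $\sigma_\lambda$.

Since $\sigma_\lambda$ is non-decreasing and commutes with the unit translation, the function $t-\sigma_\lambda^n(t)$ has oscillation at most $1$. Its supremum is subadditive in $n$. Hence $(t-\sigma_\lambda^n(t))/n$ converges uniformly to a constant, which is the number $\rho_\lambda^+$ of \eqref{def rho}.

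\subsection{The conservative limit}

\begin{proposition}\label{prop limit}
Let $\lambda_n$ be dissipations converging uniformly to $1$. Then a subsequence of $(\mu_{\lambda_n})$ converges uniformly to a continuous function $\phi$ whose graph is $f$-invariant.
\end{proposition}

\begin{proof}
Along a subsequence, $K_{\lambda_n}$ has a Hausdorff limit $K\supset\T\times\{-1\}$. As $f_{\lambda_n}\to f$ uniformly, Proposition \ref{prop fixed} gives $f(K)^\downarrow=K$. In particular $K=K^\downarrow$ and $f(K)\subset K$. By Lemma \ref{lem envelope}(a), the envelope $\phi$ of $K$ is left-continuous.

The set $K\setminus f(K)$ is open in $K$, has zero area, and misses $\T\times\{-1\}$. But by left-continuity of $\phi$, every neighborhood of a point $(s,r)\in K$ with $r>-1$ contains a small rectangle inside $K$, below and to the left of that point. Hence $f(K)=K$.

By \eqref{symmetries}, the image of $K$ under $(s,r)\mapsto(-s,r)$ is then $\check f$-invariant. Lemma \ref{lem envelope}(a), applied to $\check f$, shows that $s\mapsto\phi(-s)$ is left-continuous too. So $\phi$ is continuous. By Lemma \ref{lem envelope}(b), applied to $f$ and to $\check f$, the graph of $\phi$ is contained in its images under $f$ and under $f^{-1}$. It is therefore invariant. Consequently $g(s):=T(s,\phi(s))$ is an increasing homeomorphism of $\R$, and $\phi(t)=q(g^{-1}(t),t)$.

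For uniform convergence, it is enough to show that $\mu_{\lambda_n}(t_n)\to\phi(t)$ whenever $t_n\to t$. Since $K_{\lambda_n}\to K$, we have $\limsup\mu_{\lambda_n}(t_n)\leq\phi(t)$. Conversely, let $s>g^{-1}(t)$, and choose points $(s_n,r_n)$ in the lift of $K_{\lambda_n}$ converging to $(s,\phi(s))$. Then $T(s_n,r_n)\to g(s)>t$, so $\sigma_{\lambda_n}(t_n)\leq s_n$ for large $n$. Hence $\limsup\sigma_{\lambda_n}(t_n)\leq g^{-1}(t)$. As $q_{\lambda_n}\to q$ uniformly and $q$ decreases in its first variable, \eqref{backward} gives $\liminf\mu_{\lambda_n}(t_n)\geq q(g^{-1}(t),t)=\phi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm mild}]
We claim that $\inf\mu_\lambda>0$ whenever $\lambda$ is uniformly close enough to $1$. Otherwise there are dissipations $\lambda_n\to1$ with $\inf\mu_{\lambda_n}\leq0$. By Proposition \ref{prop fixed}, we also have $\max\mu_{\lambda_n}\geq0$. The function $\phi$ of Proposition \ref{prop limit} then satisfies $\min\phi\leq0\leq\max\phi$. Its graph is invariant and meets the zero section, contrary to the hypothesis.

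Fix $\lambda$ with $\delta:=\inf\mu_\lambda>0$. Given $t\in\R$, let $s:=\sigma_\lambda(t)$ and $u:=\sigma_\lambda(s)$. By \eqref{backward}, both $p(s,t)$ and $q_\lambda(u,s)$ equal $\mu_\lambda(s)$. With \eqref{reverse}, this gives
\[
p(s,t)\geq\delta,\qquad p(s,u+1)=-q(u,s)<0 .
\]
The function $p$ is uniformly continuous and increases in its second variable. So $t\geq u+1+\eta$ for some $\eta>0$ independent of $t$. Thus $t-\sigma_\lambda^2(t)\geq1+\eta$ for all $t$, and $\rho_\lambda^+\geq\frac{1+\eta}2>\frac12$.

Finally, by \eqref{symmetries}, the map $(s,r)\mapsto(-s,-r)$ conjugates $f_\lambda$ to the dissipative map built from $\check f$ and $\lambda(-s,-r)$. It preserves the hypothesis, exchanges highest and lowest points, and turns a step $t-s$ into $1-(t-s)$. What we have proved therefore shows that $\rho_\lambda^-$ exists, and that $1-\rho_\lambda^->\frac12$ for $\lambda$ uniformly close to $1$.
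\end{proof}

\begin{remark}\label{rem converse}
Suppose that a continuous function $\psi$ has an $f$-invariant graph and vanishes at $s_0$. By time reversal, the graph of $-\psi$ is invariant too. The closed set $\{r\leq|\psi(s)|\}$ is then mapped into itself by $f$ and by $\mathcal H_\lambda$. It contains every $\Gamma_n$, hence $K_\lambda$. By symmetry, $\Lambda_\lambda\subset\{|r|\leq|\psi(s)|\}$. So $(s_0,0)\in\Lambda_\lambda^+\cap\Lambda_\lambda^-$, and $\rho_\lambda^+=\rho_\lambda^-$ for every dissipation.
\end{remark}

\end{document}
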